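\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\bp}{{\boldsymbol p}}
\newcommand{\bq}{{\boldsymbol q}}
\newcommand{\bn}{{\boldsymbol n}}
\newcommand{\bm}{{\boldsymbol m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tHs}{\widetilde H^s(\Omega)}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Full elliptic regularity for the integral fractional Laplacian\\ on convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

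\begin{document}
\maketitle

\begin{abstract}
We prove the counterpart of the classical $H^2$-regularity theorem on convex domains for the integral fractional Laplacian of any order $s\in(0,1)$. Let $\delta$ be the distance to the boundary and let $\bp=I_{2-2s}\nabla u$ be the flux of the solution $u$. On every bounded Lipschitz domain with the exterior ball condition, and hence on every bounded convex domain, data in $H^{1-s}$ give $u/\delta^s\in H^1$ and $\bp\in H^{2-s}$. Thus both quantities gain a full derivative over the energy estimate, whereas $u$ itself gains less than half a derivative. In particular, $L^2$ data give an $H^1$ flux. The proof combines a differential inequality along exterior normals with the curvature measure of the boundary. As a consequence, linear finite elements multiplied by a regularized distance to the power $s$ converge with order one in the energy norm on quasi-uniform meshes, in every dimension and without logarithmic factors.
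\end{abstract}

\section{Introduction}\label{sc:intro}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain, let $s\in(0,1)$, and write $\delta(x):=\dist(x,\partial\Omega)$. This paper concerns the Dirichlet problem
\begin{equation}\label{eq:problem}
(-\Delta)^su=f\quad\text{in }\Omega,\qquad u=0\quad\text{in }\Omega^c:=\R^n\setminus\Omega,
\end{equation}
for the operator with Fourier symbol $|\xi|^{2s}$, that is,
\[
(-\Delta)^su(x)=C_{n,s}\,\mathrm{P.V.}\int_{\R^n}\frac{u(x)-u(y)}{|x-y|^{n+2s}}\dd y .
\]

For $s=1$, the estimate $\|u\|_{H^2(\Omega)}\le C\|f\|_{L^2(\Omega)}$ holds on convex domains \cite{Kadlec} and, more generally, on Lipschitz domains with the exterior ball condition \cite{Adolfsson}. This gain of one derivative over the energy space is usually called full elliptic regularity. It is the basis of first-order convergence on quasi-uniform meshes and of the duality argument, for conforming as well as discontinuous Galerkin methods \cite{CCPS}. For $s<1$, its literal counterpart $\|u\|_{H^{1+s}(\Omega)}\le C\|f\|_{H^{1-s}(\Omega)}$ is false. Already in a ball, with $f=1$, the solution behaves like $\delta^s$ and does not belong to $H^{s+1/2}(\Omega)$.

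The regularity theory has therefore developed in two directions. On nonsmooth domains, one estimates $u$ itself. Ros-Oton and Serra \cite{ROS} proved $C^s$ bounds under the exterior ball condition, Acosta and Borthagaray \cite{AB} converted them into weighted Sobolev estimates, and Borthagaray and Nochetto \cite{BN} reached the Besov limit $B^{s+1/2}_{2,\infty}$ on Lipschitz domains. Further estimates on Lipschitz domains are due to Colombo, Fern\'andez-Real and Ros-Oton \cite{CFR} and to Ma and Yang \cite{MY}. On smooth domains, one can factor out $\delta^s$, and Grubb's transmission theory \cite{Grubb} then gives a shift theorem of every order. Abels and Grubb \cite{AG} extended it to data in $H^t$, $t\ge0$, when the boundary is of class $C^{1+\tau}$ with $\tau>2s+t$. For a gain of one derivative this asks for a boundary smoother than $C^{2+s}$. On polygons there are corner expansions \cite{GSS}, and on polygons and cuboids $hp$ methods converge exponentially for analytic data \cite{FMMS,BFMMS}. To our knowledge, no gain of more than half a derivative has been available on general convex domains.

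The closest work is that of Han, Wu and Zhou \cite{HWZ}. They write the equation as $-\operatorname{div}\bp=f$ with the flux
\[
\bp:=I_{2-2s}\nabla u,
\]
where $I_{2-2s}$ is the Riesz potential, and they build a local discontinuous Galerkin (LDG) method on this formulation for $s>\frac12$. They show that $\bp\in H^t(\Omega)$ for $t<\frac32-s$. Under the exterior ball condition and for H\"older data they reach larger $t$, at the price of a weight $\delta^\gamma$ with $\gamma>t-\frac32+s$. They also observe that $\bp$ has no boundary singularity in the ball with $f=1$, and attribute this to symmetry.

Our objective is to show that full elliptic regularity does hold for \eqref{eq:problem}, under the same geometric hypothesis as for the Laplacian. If $\Omega$ satisfies the exterior ball condition, then for every $s\in(0,1)$
\begin{equation}\label{eq:intro}
\|u/\delta^s\|_{H^1(\Omega)}+\|\bp\|_{H^{2-s}(\Omega)}\le C\|f\|_{H^{1-s}(\Omega)},
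\qquad
\|\bp\|_{H^1(\Omega)}\le C\|f\|_{L^2(\Omega)} .
\end{equation}
The energy estimate only gives $u/\delta^s\in L^2(\Omega)$ and $\bp\in H^{1-s}(\Omega)$, so \eqref{eq:intro} is a gain of exactly one derivative, with no weight and no $\varepsilon$-loss. Setting $s=1$ formally returns the classical theorem. The bound for $u/\delta^s$ fails on every nonconvex polygon, and its order cannot be raised within the class of convex polygons.

The proof compares $u$ with the solution in the complement of an exterior ball. At a boundary point $z$ and scale $r$, the discrepancy is of order $\theta k$, where $\theta(z,r)$ measures the flatness of the boundary and $k(z,r)$ is the size of $u/\delta^s$. The flatness alone is not square summable in the required sense; it fails to be so at every corner. However, $k$ satisfies a differential inequality of the form $r\partial_rk\gtrsim\theta k-\text{data}$, so that it decays exactly where the boundary bends. We multiply this inequality by $k$ and integrate it against the curvature measure of $\partial\Omega$. This yields the square function estimate on which everything else rests. For the flux we use, in addition, a formula of image-charge type. The tools taken from elsewhere are the classical potential theory of the ball \cite{BGR,IW,Landkof} and flatness numbers in the spirit of Jones \cite{Jones}.

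The theorem has a direct numerical consequence. The known energy rates for linear elements are, up to logarithms, $h^{1/2}$ on quasi-uniform meshes and $N^{-1/(2(n-1))}$ on shape-regular graded meshes with $N$ unknowns \cite{AB,BLN,HWZ}. Multiplying the basis functions by a weight comparable to $\delta^s$ was proposed for intervals in \cite{ABBM} and for finite elements on smooth domains in \cite{dTFG}. We show that such a method converges with order $h\eqsim N^{-1/n}$ on quasi-uniform meshes for every domain covered by \eqref{eq:intro}.

Section~\ref{sc:prelim} collects facts on function spaces, on the geometry of the boundary, and on potentials outside a ball. Section~\ref{sc:boundary} contains the square function estimate. The discrete method and the main results are stated in Section~\ref{sc:main} and proved in Section~\ref{sc:proofs}.

Throughout, $X\lesssim Y$ means $X\le CY$ with $C$ depending only on $n$, $s$, $\Omega$ and, where relevant, the mesh regularity. If also $Y\lesssim X$, we write $X\eqsim Y$. We do not track the dependence of the constants on $s$.

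\section{Preliminaries}\label{sc:prelim}

\subsection{Sobolev spaces and the flux}
For $t\in\R$, let $H^t(\Omega)$ be the space of restrictions of $H^t(\R^n)$ to $\Omega$. These spaces form an interpolation scale \cite{Rychkov}. Let $\tHs$ consist of the functions in $H^s(\R^n)$ that vanish outside $\Omega$. Its dual is $H^{-s}(\Omega)$, and for $f\in H^{-s}(\Omega)$ the solution $u\in\tHs$ of \eqref{eq:problem} is defined by
\[
(u,w)_s:=\big((-\Delta)^{s/2}u,(-\Delta)^{s/2}w\big)_{L^2(\R^n)}=\langle f,w\rangle\qquad\forall w\in\tHs .
\]
The Riesz potential $I_a$ has symbol $|\xi|^{-a}$, so $|\widehat\bp|=|\xi|^{2s-1}|\widehat u|$. Moreover, $\int_{\Omega^c}|x-y|^{-n-2s}\dd y\gtrsim\delta(x)^{-2s}$ for $x\in\Omega$. These two facts give the energy estimate
\begin{equation}\label{eq:energy}
\|u/\delta^s\|_{L^2(\Omega)}+\|\bp\|_{H^{1-s}(\Omega)}\lesssim\|u\|_{\tHs}\lesssim\|f\|_{H^{-s}(\Omega)} .
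\end{equation}

We shall use one result on classical harmonic functions. For a suitable fixed $\Omega_0\Subset\Omega$,
\begin{equation}\label{eq:JK}
\|q\|_{H^{2-s}(\Omega)}\lesssim\|\delta^sD^2q\|_{L^2(\Omega)}+\|q\|_{H^1(\Omega_0)}\qquad\text{if }\Delta q=0\text{ in }\Omega .
\end{equation}
This is \cite[Theorem 4.1]{JK}, with the lower-order terms estimated by the Hardy inequality $\|w\|_{L^2(\Omega)}\lesssim\|\delta\nabla w\|_{L^2(\Omega)}+\|w\|_{L^2(\Omega_0)}$.

Finally, we fix a Whitney family of balls $Q_i=B_{r_i/8}(x_i)$, $r_i=\delta(x_i)$, such that the balls $\frac14Q_i$ cover $\Omega$ and the balls $4Q_i$ have bounded overlap. Let $z_i\in\partial\Omega$ be a point nearest to $x_i$.

\subsection{Flatness and curvature of the boundary}
From now on, $\Omega$ satisfies the \emph{exterior ball condition}: there is $R>0$ such that every $z\in\partial\Omega$ has a unit vector $\bn_z$ with $B_{2R}(z-2R\bn_z)\cap\Omega=\varnothing$. We fix a Borel choice of $\bn_z$. If $z$ is a boundary point nearest to $x\in\Omega$, then necessarily $\bn_z=(x-z)/\delta(x)$. Set $c_z:=z-R\bn_z$, $B_z:=B_R(c_z)$, and
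\[
d_z(y):=\frac{|y-c_z|^2-R^2}{2R}=\bn_z\cdot(y-z)+\frac{|y-z|^2}{2R}.
\]
Since the exterior ball has radius $2R$,
\begin{equation}\label{eq:strict}
d_z(y)\ge\frac{|y-z|^2}{4R}\qquad\forall y\in\overline\Omega .
\end{equation}
The \emph{flatness} of the boundary and the \emph{gap} between $B_z$ and $\Omega$ at scale $r$ are
\[
\theta(z,r):=\frac1r\sup\{d_z(y):y\in\partial\Omega,\ |y-z|\le r\},\qquad
S(z,r):=\{y\in B_r(z)\setminus\Omega:d_z(y)>0\}.
\]
The function $r\mapsto r\theta(z,r)$ is nondecreasing. By \eqref{eq:strict}, we have $r\lesssim\theta\lesssim1$ for $r\lesssim1$, and $\theta\eqsim1/r$ for $r\gtrsim1$.

\begin{lemma}[flatness and curvature]\label{lm:geometry}
There are $r_0\in(0,R]$, $\Lambda\ge2$ and a finite Borel measure $\kappa$ on $\partial\Omega$ such that the following hold for all $z\in\partial\Omega$ and $0<r\le r_0$.
\begin{enumerate}
\item[(a)] $\theta(z,r)\lesssim r^{2-n}\kappa(B_{\Lambda r}(z))$ and $r^{2-n}\kappa(B_r(z))\lesssim\theta(z,\Lambda r)$.
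\item[(b)] $\int_{S(z,\Lambda r)}d_z^s\dd y\gtrsim r^{n+s}\theta(z,r)^{1+s}$.
\item[(c)] Let $\eta=\Lambda r\,\theta(z,\Lambda r)$, and let $e$ be the vertical direction of a chart around $z$. Every $y\in S(z,r)$ satisfies $d_z(y)\le\eta$ and has the form $y=Y-te$, where $Y\in\partial\Omega\cap B_{\Lambda r}(z)$, $0\le t\lesssim\eta$ and $\dist(y,\Omega)\eqsim t$.
\item[(d)] If $\zeta\in\partial\Omega$ and $|z-\zeta|\le r$, then $\theta(\zeta,r)+|\bn_z-\bn_\zeta|\lesssim\theta(z,\Lambda r)$. Moreover, $d_z-d_\zeta$ is affine and $|d_z-d_\zeta|\lesssim r\theta(z,\Lambda r)$ in $B_r(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a chart, $\Omega=\{y_n>\psi(y')\}$, where $\psi$ is $L$-Lipschitz on a ball of $\R^{n-1}$. Write $Y=(y',\psi(y'))$. Near $z$ the domain contains the cone $\{y_n-z_n>L|y'-z'|\}$, so $\bn_z$ lies in the dual cone. That is, $\bn_z=(-b_z,1)/\sqrt{1+|b_z|^2}$ with $|b_z|\le L$. By the exterior ball condition there is a constant $M>0$ such that
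\[
\phi_z(y'):=\psi(y')-\psi(z')-b_z\cdot(y'-z')+2M|y'-z'|^2\ \ge\ M|y'-z'|^2 .
\]
Each $\phi_z$ differs from $\phi:=\psi+2M|y'|^2$ by an affine function. Hence $\phi$ has a supporting plane at every point and is convex. The definitions of $\phi_z$ and $d_z$, together with the last inequality and \eqref{eq:strict}, give
\begin{equation}\label{eq:d-phi}
d_z(Y)\eqsim\phi_z(y').
\end{equation}
Choose finitely many charts, and in each of them a compact piece, such that the interiors of the pieces cover $\partial\Omega$. Let $\kappa$ be the sum of the nonnegative measures $\Delta\phi$, restricted to these pieces and lifted to $\partial\Omega$. Each assertion below remains true when $\Lambda$ is increased and $r_0$ is decreased.

(a) Let $B'_r$ be the ball of radius $r$ about $z'$ in $\R^{n-1}$, and let $m(r)$ be the mean of $\phi_z$ over $\partial B_r'$. Then $m$ is convex, $m(0)=0$, and its left derivative is $m'(r)=c_nr^{2-n}\Delta\phi(B_r')$. Since $\phi_z$ is nonnegative and subharmonic,
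\[
\sup_{B_r'}\phi_z\lesssim r^{1-n}\int_{B'_{2r}}\phi_z\lesssim m(2r)\le2r\,m'(2r),
\qquad r\,m'(r)\le m(2r)\le\sup_{B'_{2r}}\phi_z .
\]
In view of \eqref{eq:d-phi}, this proves (a).

(b) Near $z$ we have $|\nabla d_z|\le2$. For $y'\in B'_{2r}$, the vertical segment of length $d_z(Y)/4$ below $Y$ therefore lies in $S(z,\Lambda r)$, and $d_z\ge d_z(Y)/2$ on it. By Jensen's inequality and the first inequality in the last display,
\[
\int_{S(z,\Lambda r)}d_z^s\gtrsim\int_{B'_{2r}}\phi_z^{1+s}\gtrsim r^{n-1}\sup_{B_r'}\phi_z^{1+s}\gtrsim r^{n+s}\theta(z,r)^{1+s}.
\]

(c) Near $z$ we also have $\partial_nd_z\ge c>0$. Hence $0<d_z(y)\le d_z(Y)-ct\le\eta-ct$.

(d) The bound for $\theta(\zeta,r)$ follows by applying (a) twice. Consequently the affine function $\phi_z-\phi_\zeta$ is $O(r\theta(z,\Lambda r))$ on $B_r'$. Its gradient is $b_\zeta-b_z+O(r)$, which gives the bound for the normals. The function $d_z-d_\zeta$ has the constant gradient $(c_\zeta-c_z)/R$, and its value at $\zeta$ is at most $r\theta(z,r)$.
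\end{proof}

Since $\theta\eqsim1/r$ for $r\ge r_0$, the bound for $\theta(\zeta,r)$ in (d) holds for all $r>0$, and the rest of (d) holds for $r\lesssim1$.

\subsection{Potentials outside a ball}
Let $I(x)=c|x|^{2s-n}$ be the kernel of $I_{2s}$. For $x,y\notin\overline{B_z}$ and $\xi\in B_z$, the Poisson kernel and the Green function of the complement of $B_z$ are
\begin{align}
P_z(y,\xi)&=c_0\Big(\frac{d_z(y)}{|d_z(\xi)|}\Big)^s\frac1{|y-\xi|^n},\qquad c_0=\frac{\Gamma(n/2)\sin\pi s}{\pi^{n/2+1}},\label{eq:poisson}\\
G_z(x,y)&=c_1\,d_z(x)^sd_z(y)^s\int_0^1\frac{\tau^{s-1}\dd\tau}{\big(|x-y|^2+4\tau\,d_z(x)d_z(y)\big)^{n/2}}.\label{eq:green}
\end{align}
These are the Kelvin transforms of Riesz's formulas for the ball \cite{BGR,Landkof}. We put $G_z(x,y)=0$ for $y\in B_z$. One has $\int_{B_z}P_z(y,\xi)\dd\xi\le1$, and
\begin{align}
G_z(x,y)&=I(x-y)-\int_{B_z}P_z(x,\xi)I(\xi-y)\dd\xi,\label{eq:sweep}\\
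P_z(y,\xi)&=C_{n,s}\int_{B_z^c}\frac{G_z(x,y)}{|x-\xi|^{n+2s}}\dd x .\label{eq:IW}
\end{align}
The last identity is the formula of Ikeda and Watanabe \cite{IW}. The next lemma shows that, when tested with a classical harmonic function, $P_z(y,\cdot)$ acts as a line of image charges.

\begin{lemma}[image charges]\label{lm:images}
Take $c_z$ as the origin, and let $H$ be harmonic in a neighborhood of $\overline{B_z}$. For $|y|>R$,
\[
\int_{B_z}P_z(y,\xi)H(\xi)\dd\xi=\int_0^{R/(2d_z(y))}\Big(\frac t{|y|}\Big)^{n-2}H(y_t)\dd\pi(\tau),
\qquad \dd\pi(\tau):=\frac{\sin\pi s}{\pi}\,\frac{\tau^{-s}}{1+\tau}\dd\tau ,
\]
where $t^2=R^2-2R\,d_z(y)\tau$ and $y_t=t^2y/|y|^2$. The measure $\dd\pi$ has total mass one on $(0,\infty)$.
\end{lemma}

\begin{proof}
On the sphere $|\xi|=t<R$ we have $|y-\xi|=(|y|/t)|y_t-\xi|$. The classical Poisson formula therefore gives
\[
\int_{|\xi|=t}\frac{H(\xi)}{|y-\xi|^n}\dd S(\xi)=\Big(\frac t{|y|}\Big)^{n-2}\frac{|\mathbb S^{n-1}|\,t}{|y|^2-t^2}\,H(y_t).
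\]
Insert this in \eqref{eq:poisson}, note that $c_0|\mathbb S^{n-1}|=2\sin(\pi s)/\pi$, and substitute $\tau=(R^2-t^2)/(|y|^2-R^2)$.
\end{proof}

\section{Estimates near the boundary}\label{sc:boundary}
Fix a ball $\cO\supset\overline\Omega$. In this section we assume that
\begin{equation}\label{eq:standing}
f=F|_\Omega,\qquad F\in C_c^\infty(\cO),\qquad F\ge0 .
\end{equation}
Then $0\le u\le C_F\,\delta^s$ in $\Omega$ \cite{ROS}. The constant $C_F$ will only be used to justify identities.

\subsection{Representation formulas}
Let $g:=(-\Delta)^su$, regarded as a distribution on $\R^n$, and let $\Phi$ be the fundamental solution of $-\Delta$. Outside $\overline\Omega$ we have $g=-\nu$, where
\[
\nu(y):=C_{n,s}\int_\Omega\frac{u(x)}{|x-y|^{n+2s}}\dd x\ \ge0 .
\]

\begin{lemma}[representation]\label{lm:representation}
We have $g=F\one_\Omega-\nu\one_{\Omega^c}\in L^1(\R^n)$, $\|\nu\|_{L^1(\Omega^c)}=\|F\|_{L^1(\Omega)}$, and $\bp=\nabla\Phi*g$. For every $z\in\partial\Omega$,
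\begin{equation}\label{eq:representation}
u(x)=\int_{B_z^c}G_z(x,y)g(y)\dd y\quad(\text{a.e. }x\in B_z^c),\qquad
\nu(\xi)=\int_{B_z^c}P_z(y,\xi)g(y)\dd y\quad(\xi\in B_z).
\end{equation}
\end{lemma}

\begin{proof}
The function $\nu$ is $O(\dist(y,\Omega)^{-s})$ near $\Omega$ and $O(|y|^{-n-2s})$ at infinity, so it is integrable. Let $\chi_\varepsilon$ be a standard cutoff that equals one near $\partial\Omega$ and is supported in its $\varepsilon$-neighborhood. For a test function $\varphi$, we have $|(-\Delta)^s(\varphi\chi_\varepsilon)|\le C\varepsilon(\varepsilon+\delta)^{-1-2s}$ in $\Omega$. Since $u\le C_F\delta^s$, it follows that $\langle g,\varphi\chi_\varepsilon\rangle=O(\varepsilon^{1-s})$. Thus $g$ has no part concentrated on $\partial\Omega$.

The identity $\widehat g=|\xi|^{2s}\widehat u$ gives $\int g=0$, $\bp=\nabla\Phi*g$ and $u=I*g$. The function $I*|g|=2I*(F\one_\Omega)-u$ is bounded, so we may integrate \eqref{eq:sweep} against $g$. As $u=0$ in $B_z$, this yields the first formula in \eqref{eq:representation}. The second follows from the first and \eqref{eq:IW}.
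\end{proof}

\subsection{Size of the solution and oscillation of the data}
For $z\in\partial\Omega$ and $r>0$, write $w(y)=w_{z,r}(y):=r+|y-z|$ and define
\begin{align*}
k(z,r)&:=r^s\int_\Omega u\,w^{-n-2s}\dd y, &
\omega(z,r)&:=\min_{a\in\R}\ r\int_{\R^n}|F-a|\,w^{s-n-1}\dd y,\\
A(z,r)&:=r^s\int_r^\infty t^{-s}\omega(z,t)\frac{\dd t}t, &
K&:=k+A .
\end{align*}
The quantity $k$ is the size of $u/\delta^s$ at scale $r$. The quantities $r^{-s}\omega$ and $r^{-s}A$ control the oscillation and the size of $F$, respectively. We call a nonnegative function $\Psi$ \emph{slowly varying} if $\Psi(z,r)\eqsim\Psi(\zeta,t)$ whenever $|z-\zeta|\lesssim r\eqsim t$. Directly from the definitions, $k$, $\omega$, $A$ and $K$ are slowly varying. They will be measured in the norm
\[
\tn{\Psi}^2:=\int_{\partial\Omega}\int_0^\infty\Psi(z,r)^2\,\frac{\dd r}{r^2}\dd S(z).
\]
Replacing $r$ by $\lambda r$ in $\Psi$ multiplies this norm by $\lambda^{1/2}$. We also recall that $\partial\Omega\cap B_r(z)$ has surface measure $\eqsim\min\{r,1\}^{n-1}$.

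\begin{lemma}[bounds for the data]\label{lm:data}
We have
\begin{equation}\label{eq:data}
r\int_{\R^n}F\,w^{s-n-1}\dd y\lesssim A(z,r),\qquad \tn\omega\lesssim\|F\|_{H^{1-s}(\R^n)} .
\end{equation}
Moreover, $\omega(z,r)\eqsim\|F\|_{L^1}$ for $r\eqsim1$. For $r\gtrsim1$ we have $A(z,r)\lesssim\|F\|_{L^1}$ and $K(z,r)\lesssim\|F\|_{L^2}$.
\end{lemma}

\begin{proof}
Let $a_r$ be a minimizer in the definition of $\omega(z,r)$. Since $r\int w^{s-n-1}\eqsim r^s$, we have $|a_r-a_{2r}|\lesssim r^{-s}\omega(z,r)$. Also $a_r\to0$ as $r\to\infty$. Summing over dyadic scales gives $r^s|a_r|\lesssim A(z,r)$, and the first inequality follows because $\omega\lesssim A$.

Let $o(z,r):=r^{s-2n}\iint_{B_r(z)\times B_r(z)}|F(x)-F(y)|\dd x\dd y$. Take for $a$ the mean of $F$ over $B_r(z)$, and telescope the means over the balls $B_{2^jr}(z)$. As $s<1$, this gives
\[
\omega(z,r)\lesssim\sum_{j\ge0}2^{-j(1-s)}\sum_{i=0}^j2^{-is}o(z,2^ir)\lesssim\sum_{i\ge0}2^{-i}o(z,2^ir).
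\]
Hence $\tn\omega\lesssim\tn o$. By the Cauchy--Schwarz inequality and Fubini's theorem,
\[
\tn o^2\lesssim\iint|F(x)-F(y)|^2\int_{|x-y|/2}^\infty r^{2s-2n-2}\,r^{n-1}\dd r\dd x\dd y\lesssim|F|^2_{H^{1-s}(\R^n)} .
\]
The remaining assertions follow from the choice $a=0$, the fact that $F$ vanishes outside $\cO$, and \eqref{eq:energy}.
\end{proof}

\subsection{A differential inequality}
The next lemma quantifies how fast $u/\delta^s$ decays where the boundary bends away from its exterior ball.

\begin{lemma}[differential inequality]\label{lm:ode}
Let $\Lambda_1:=\Lambda(\Lambda+5)$ and $r_1:=r_0/\Lambda_1$. For every $z\in\partial\Omega$ there is a $C^1$ function $\widetilde K(z,\cdot)\eqsim K(z,\cdot)$ on $(0,r_1]$ such that
\begin{equation}\label{eq:ode}
r\,\partial_r\widetilde K\ \ge\ c\,\vartheta\,\widetilde K-C\omega,\qquad
\vartheta(z,r):=\frac{\theta(z,r)^{1+s}}{\theta(z,\Lambda_1r)^s},
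\end{equation}
with $c,C>0$ independent of $z$ and $F$. In particular,
\begin{equation}\label{eq:monotone}
K(z,t)\lesssim K(z,r)+\int_0^r\omega(z,t')\frac{\dd t'}{t'}\qquad\text{for }0<t\lesssim r\le r_1 .
\end{equation}
\end{lemma}

\begin{proof}
\fbox{Step 1: an exact identity.} Put $\xi=z-r\bn_z$ and $\widetilde k(z,r):=|d_z(\xi)|^s\nu(\xi)$. We have $|d_z(\xi)|\eqsim r$, and $|y-\xi|\eqsim w(y)$ for $y\notin B_z$. Hence $\widetilde k\eqsim k$. By \eqref{eq:representation} and \eqref{eq:poisson},
\begin{equation}\label{eq:ktilde}
\widetilde k(z,r)=c_0\int_{B_z^c}\frac{d_z(y)^s}{|y-\xi|^n}\,g(y)\dd y .
\end{equation}
Since $(y-\xi)\cdot\bn_z=r+d_z(y)-|y-z|^2/(2R)$, differentiation gives
\[
r\,\partial_r\widetilde k=nc_0\,r\int_{B_z^c}d_z^s\ \frac{r+d_z-|y-z|^2/(2R)}{|y-\xi|^{n+2}}\,\big(\nu\one_{\Omega^c}-F\one_\Omega\big)\dd y .
\]
The numerator is at most $|y-\xi|$ in absolute value, and $d_z\lesssim w$ in $\Omega$. So the term containing $F$ is $O(A)$ by \eqref{eq:data}. The negative part of the term containing $\nu$ is at most a constant times
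\[
r\int_{B_z^c\setminus\Omega}\frac{d_z^s\,\nu}{|y-\xi|^n}\dd y\ \le\ r\int_\Omega\frac{d_z^s\,F}{|y-\xi|^n}\dd y\ \lesssim\ A .
\]
Here the first inequality expresses that \eqref{eq:ktilde} is nonnegative, and the second uses $w\lesssim1$ in $\Omega$. We conclude that
\begin{equation}\label{eq:ode1}
r\,\partial_r\widetilde k\ \ge\ c\,r^{-n}\int_{S(z,\Lambda r)}d_z^s\,\nu\dd y-C_1A .
\end{equation}

\fbox{Step 2: a lower bound in the gap.} Let $\eta:=\Lambda_1r\,\theta(z,\Lambda_1r)$. We claim that
\begin{equation}\label{eq:nu-lower}
\nu(y)\gtrsim\eta^{-s}k(z,r)\qquad\text{for a.e. }y\in S(z,\Lambda r).
\end{equation}
The definition of $\nu$ gives $\nu(y)\gtrsim r^{-s}k(z,r)$, which settles the case $\eta\ge r/2$. Otherwise let $\bm=(y-c_z)/|y-c_z|$ and consider the disjoint balls
\[
D=B_r\big(y+(r+2\eta)\bm\big),\qquad D'=D+2r\bm .
\]
They lie in $B_{(\Lambda+5)r}(z)$, and $d_z\ge2\eta$ on them. By Lemma~\ref{lm:geometry}(c), they are contained in $\Omega$.

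Write $J(E):=r^s\int_Eu\,w^{-n-2s}$. Since $F\ge0$, the function $u$ dominates in $D$ its Poisson integral over $D^c$. Riesz's formula for the Poisson kernel of a ball \cite{Landkof} then gives
\[
u(x)\gtrsim\dist(x,\partial D)^sJ(D^c)\qquad\forall x\in D,
\]
and the same holds for $D'$. Integrating the inequality for $D'$ shows that $J(D^c)\ge J(D')\gtrsim J((D')^c)$. Therefore
\[
k(z,r)\le J(D^c)+J((D')^c)\lesssim J(D^c).
\]
It follows that $u\gtrsim\eta^sk(z,r)$ in $B_{\eta/2}(y+3\eta\bm)$. This ball alone contributes $\gtrsim\eta^{-s}k(z,r)$ to $\nu(y)$, which proves \eqref{eq:nu-lower}.

\fbox{Step 3: conclusion.} By \eqref{eq:ode1}, \eqref{eq:nu-lower} and Lemma~\ref{lm:geometry}(b), we have $r\partial_r\widetilde k\ge c\vartheta\widetilde k-C_1A$. Moreover, $r\partial_rA=sA-\omega$ and $\vartheta\lesssim1$. Hence $\widetilde K:=\widetilde k+(2C_1/s)A$ satisfies \eqref{eq:ode}. Dropping the first term on the right of \eqref{eq:ode} and integrating gives \eqref{eq:monotone} for $t\le r$. For $r\le t\lesssim r$ it holds because $K$ is slowly varying.
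\end{proof}

\subsection{The square function estimate}
At a corner one has $\tn\theta=\infty$. The following proposition says that the decay of $K$ always compensates for this.

\begin{proposition}[square function estimate]\label{pr:square}
We have $\tn{\theta K}\lesssim\|F\|_{H^{1-s}(\R^n)}$.
\end{proposition}

\begin{proof}
\fbox{Step 1: estimate at one boundary point.} Fix $z$, multiply \eqref{eq:ode} by $\widetilde K/r$, and integrate over $(\varepsilon,r_1)$. Since $K(z,r_1)\lesssim\|F\|_{L^2}$, we obtain
\[
\int_\varepsilon^{r_1}\vartheta K^2\frac{\dd r}r\lesssim\|F\|_{L^2}^2+\int_0^{r_1}\omega K\frac{\dd r}r .
\]
Let $X_\varepsilon:=\int_\varepsilon^{r_1}\theta K^2\frac{\dd r}r$, which is finite. By H\"older's inequality,
\[
X_\varepsilon\le\Big(\int_\varepsilon^{r_1}\vartheta K^2\frac{\dd r}r\Big)^{\frac1{1+s}}
\Big(\int_\varepsilon^{r_1}\theta(z,\Lambda_1r)K(z,r)^2\frac{\dd r}r\Big)^{\frac s{1+s}} .
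\]
The last integral is $\lesssim X_\varepsilon+\|F\|_{L^2}^2$, because $K$ is slowly varying. Using Young's inequality and letting $\varepsilon\to0$, we find
\begin{equation}\label{eq:ray}
\int_0^{r_1}\theta K^2\frac{\dd r}r\lesssim\|F\|_{L^2}^2+\int_0^{r_1}\omega K\frac{\dd r}r\qquad\forall z\in\partial\Omega .
\end{equation}

\fbox{Step 2: integration against $\kappa$.} Scales $r\gtrsim1$ contribute $O(\|F\|_{L^2}^2)$ to $\tn{\theta K}^2$. For small $r$, we bound one factor $\theta(z,r)$ by $r^{2-n}\kappa(B_{\Lambda r}(z))$, using Lemma~\ref{lm:geometry}(a). By Lemma~\ref{lm:geometry}(d), the remaining factor satisfies $(\theta K^2)(z,r)\lesssim(\theta K^2)(\zeta,\Lambda^2r)$ for $\zeta\in\partial\Omega\cap B_{\Lambda r}(z)$. Fubini's theorem gives
\[
\int_{\partial\Omega}(\theta K)^2(z,r)\dd S(z)\lesssim r\int_{\partial\Omega}(\theta K^2)(\zeta,\Lambda^2r)\dd\kappa(\zeta).
\]
We integrate this against $\dd r/r^2$ and apply \eqref{eq:ray}. Since $\kappa$ is finite,
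\begin{equation}\label{eq:close1}
\tn{\theta K}^2\lesssim\|F\|_{L^2}^2+\int_{\partial\Omega}\int_0^{r_1}\omega K\frac{\dd r}r\dd\kappa .
\end{equation}
The right-hand side is finite. Indeed, $\omega\lesssim r^s\|F\|_{L^\infty}$, and so $K$ is bounded by \eqref{eq:monotone}.

\fbox{Step 3: absorption.} The product $\omega K$ is slowly varying. Averaging it over $\partial\Omega\cap B_r(\zeta)$ and using the other half of Lemma~\ref{lm:geometry}(a), we get
\[
\int_{\partial\Omega}\omega K\dd\kappa\lesssim r^{1-n}\int_{\partial\Omega}\kappa(B_r(z))\,(\omega K)(z,r)\dd S(z)
\lesssim\frac1r\int_{\partial\Omega}(\theta K\omega)(z,\Lambda r)\dd S(z).
\]
The last term in \eqref{eq:close1} is therefore $\lesssim\tn{\theta K}\,\tn\omega$. Young's inequality and \eqref{eq:data} complete the proof.
\end{proof}

We now collect all error terms into one majorant. Define
\begin{align*}
\cM(z,r)&:=\omega(z,r)+(\theta K)(z,r)+r^{1-n}\int_{\partial\Omega\cap B_r(z)}\int_0^r\omega(\zeta,t)\frac{\dd t}t\dd S(\zeta),\\
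\cR(z,r)&:=\sum_{j\ge0}2^{-j}\cM(z,2^jr).
\end{align*}
Fix $R_1\ge2R$ so large that the ball $\cO_z:=B_{R_1}(c_z)$ contains the unit neighborhood of $\cO$ for every $z$. Finally, let
\begin{equation}\label{eq:mu}
\mu_z:=(\nu+F)\one_{B_z^c\setminus\Omega},\qquad\text{so that}\qquad g=F-\mu_z\ \text{ in }B_z^c .
\end{equation}

\begin{lemma}[the majorant]\label{lm:majorant}
The function $\cR$ is slowly varying, and
\begin{equation}\label{eq:Rsum}
\sum_ir_i^{n-2}\cR(z_i,r_i)^2\lesssim\|F\|_{H^{1-s}(\R^n)}^2 .
\end{equation}
For $0<r\le\diam\Omega$ and any fixed $C\ge1$,
\begin{equation}\label{eq:Rdominates}
\omega+\theta(z,Cr)K+r^{1-s}A+r\|F\|_{L^1}+r\int_{\cO_z\setminus B_z}d_z^s\,\mu_z\,w^{-n-1}\dd y\ \lesssim\ \cR ,
\end{equation}
where $\omega$, $K$, $A$ and $\cR$ are evaluated at $(z,r)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:geometry}(d), we have $\cM(z,r)\lesssim\cM(\zeta,t)$ whenever $|z-\zeta|\lesssim r$ and $t/r$ is sufficiently large and bounded. A shift of the index $j$ then shows that $\cR$ is slowly varying and that $\cM(z,Cr)\lesssim\cR(z,r)$.

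Hardy's inequality $\tn{\int_0^r\omega\frac{\dd t}t}\le2\tn\omega$ and Jensen's inequality bound the norm of the last term of $\cM$ by $C\tn\omega$. By Proposition~\ref{pr:square} and \eqref{eq:data},
\[
\tn\cR\le\sum_{j\ge0}2^{-j/2}\tn\cM\lesssim\|F\|_{H^{1-s}(\R^n)} .
\]
The sets $(\partial\Omega\cap B_{r_i}(z_i))\times(r_i,2r_i)$ have bounded overlap, and their measure with respect to $r^{-2}\dd r\dd S$ is $\eqsim r_i^{n-2}$. This gives \eqref{eq:Rsum}.

The first two terms in \eqref{eq:Rdominates} are bounded by $C\cM(z,Cr)$. The term of $\cR$ with $2^jr\eqsim1$ dominates $r\|F\|_{L^1}$, by Lemma~\ref{lm:data}. The same lemma gives
\[
r^{1-s}A\lesssim\int_r^\infty\frac rt\,\omega(z,t)\frac{\dd t}t+r\|F\|_{L^1}\lesssim\cR .
\]
In the last term of \eqref{eq:Rdominates}, the region $w\gtrsim1$ contributes $O(r\|F\|_{L^1})$, since $\|\mu_z\|_{L^1}\le2\|F\|_{L^1}$. After a dyadic decomposition of the rest, it suffices to show that
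\begin{equation}\label{eq:gap}
t^{-n}\int_{S(z,t)}d_z^s\,(\nu+F)\dd y\lesssim\cM(z,\Lambda t)\qquad\text{for }0<t\le r_1 .
\end{equation}
Let $\eta=\Lambda t\,\theta(z,\Lambda t)\lesssim t$, and write $y=Y-\tau e$ as in Lemma~\ref{lm:geometry}(c). Then $\nu(y)\eqsim\tau^{-s}k(Y,\tau)$. By \eqref{eq:monotone},
\[
\int_{S(z,t)}d_z^s\,\nu\dd y\lesssim\eta^s\int_0^{C\eta}\tau^{-s}\dd\tau
\int_{\partial\Omega\cap B_{\Lambda t}(z)}\Big(K(Y,t)+\int_0^t\omega(Y,t')\frac{\dd t'}{t'}\Big)\dd S(Y)
\lesssim t^n\cM(z,\Lambda t).
\]
Lemma~\ref{lm:geometry}(c) also gives $|S(z,t)|\lesssim t^{n-1}\eta$. Writing $F=(F-a_t)+a_t$, with $a_t$ as in the proof of Lemma~\ref{lm:data}, we obtain
\[
t^{-n}\int_{S(z,t)}d_z^s\,F\dd y\lesssim\omega(z,t)+\theta(z,\Lambda t)A(z,t).
\]
This proves \eqref{eq:gap}.
\end{proof}

\section{Discretization and main results}\label{sc:main}

\subsection{Weighted finite elements}
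The distance $\delta$ has kinks inside $\Omega$, so the discrete method uses a smooth substitute. Let $\{\chi_i\}$ be a smooth partition of unity on $\Omega$ with $\operatorname{supp}\chi_i\subset Q_i$ and $|D^j\chi_i|\lesssim r_i^{-j}$ for $j\le2$. Define
\begin{equation}\label{eq:rho}
\rho:=\sum_i\chi_i\,d_{z_i}\quad\text{in }\Omega,\qquad\rho:=0\quad\text{in }\Omega^c .
\end{equation}
Then $\rho\eqsim\delta$ in $\Omega$. This weight depends only on the geometry of $\Omega$.

Let $\mathcal T_h$, $0<h\le1$, be a shape-regular, quasi-uniform simplicial mesh of size $h$ of a fixed box containing $\overline\Omega$. The mesh need not fit $\partial\Omega$. Let $V_h$ be the space of continuous piecewise linear functions on $\mathcal T_h$, without boundary conditions, and let
\[
W_h:=\{\rho^sv_h:v_h\in V_h\}.
\]
We shall see that $W_h\subset\tHs$. Its dimension is $N\eqsim h^{-n}$. The discrete solution $u_h\in W_h$ is defined by
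\begin{equation}\label{eq:scheme}
(u_h,w_h)_s=\langle f,w_h\rangle\qquad\forall w_h\in W_h ,
\end{equation}
with all integrals evaluated exactly.

\subsection{Main results}
In both theorems, $n\ge2$, $s\in(0,1)$, and $\Omega\subset\R^n$ is a bounded Lipschitz domain satisfying the exterior ball condition. Every bounded convex domain is admissible.

\begin{theorem}[full elliptic regularity]\label{tm:regularity}
Let $0\le\alpha\le1$ and $f\in H^{\alpha-s}(\Omega)$. The solution $u$ of \eqref{eq:problem} and its flux $\bp=I_{2-2s}\nabla u$ satisfy
\begin{equation}\label{eq:main}
\|u/\delta^s\|_{H^\alpha(\Omega)}+\|\bp\|_{H^{1-s+\alpha}(\Omega)}\le C(\Omega,n,s)\,\|f\|_{H^{\alpha-s}(\Omega)} .
\end{equation}
For $\alpha=1$, the function $v:=u/\rho^s$ satisfies in addition
\begin{equation}\label{eq:main-v}
\|v\|_{H^1(\Omega)}^2+\sum_ir_i^{2s}|\nabla v|_{H^s(Q_i)}^2\le C(\Omega,n,s)\,\|f\|_{H^{1-s}(\Omega)}^2 .
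\end{equation}
\end{theorem}

The cases $\alpha=1$ and $\alpha=s$ give \eqref{eq:intro}. Since $f=-\operatorname{div}\bp$, the bound for the flux is a norm equivalence: $\bp\in H^{2-s}(\Omega)$ if and only if $f\in H^{1-s}(\Omega)$.

\begin{theorem}[error estimate on quasi-uniform meshes]\label{tm:fem}
Let $0\le\alpha\le1$ and $f\in H^{\alpha-s}(\Omega)$. The solution of \eqref{eq:scheme} satisfies
\begin{equation}\label{eq:fem}
\|u-u_h\|_{\tHs}\lesssim h^\alpha\|f\|_{H^{\alpha-s}(\Omega)},\qquad
\|u-u_h\|_{L^2(\Omega)}\lesssim h^{\alpha+s}\|f\|_{H^{\alpha-s}(\Omega)} .
\end{equation}
In particular, the energy error is $O(h)=O(N^{-1/n})$ for $f\in H^{1-s}(\Omega)$.
\end{theorem}

\begin{remark}[sharpness]\label{rm:sharp}
Let $\Omega$ be a polygon with a vertex at the origin, and let $f\ge0$ be smooth, nonzero, and zero near that vertex. By the boundary Harnack principle \cite{Bogdan}, $u$ is comparable near the vertex to the positive $s$-harmonic function of the sector. That function is unique up to a factor and homogeneous of some degree $\lambda<2s$. The degree is strictly decreasing in the opening angle and equals $s$ for the half-plane \cite{BB}. Thus $u/\delta^s\eqsim|x|^{\lambda-s}$ in interior subsectors.

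At a reentrant vertex $\lambda<s$, so $u/\delta^s\notin L^q(\Omega)$ for large $q$. Hence $u/\delta^s\notin H^1(\Omega)$, and convexity is necessary among polygons. At a convex vertex $\lambda>s$, and $u/\delta^s\in H^{1+\varepsilon}(\Omega)\subset C^{0,\varepsilon}(\overline\Omega)$ forces $\lambda\ge s+\varepsilon$. But $\lambda\to s$ as the angle increases to $\pi$, since a limit of the normalized profiles is the profile of the half-plane. So $H^1$ cannot be replaced by any $H^{1+\varepsilon}$ on the class of convex polygons, even for smooth data.

The rate $N^{-1/n}$ is also the best possible for data in $H^{1-s}(\Omega)$. The solutions with $\|f\|_{H^{1-s}(\Omega)}\le1$ include a multiple of the unit ball of $\widetilde H^{1+s}(B)$, for any ball $B\subset\Omega$, and the Kolmogorov $N$-width of that set in $H^s$ is of order $N^{-1/n}$.
\end{remark}

\begin{remark}[flux terms in the LDG method]
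Let $s>\frac12$ and let $\Omega$ be a convex polytope. The energy estimate of \cite{HWZ} contains the term
\[
\Big(\sum_Th_T^{2s-1}\|\bp-\Pi\bp\|^2_{L^2(\partial T)}\Big)^{1/2},
\]
where $\Pi$ is the $L^2$-projection onto the discrete flux space. By Theorem~\ref{tm:regularity} and standard approximation estimates, on any shape-regular mesh of maximal size $h$ this term is $O(h^s\|f\|_{L^2(\Omega)})$ for piecewise constant fluxes and $O(h\|f\|_{H^{1-s}(\Omega)})$ for piecewise linear fluxes. The limitation to order $\frac12$ on quasi-uniform meshes therefore comes from the approximation of $u$, and not from this term.
\end{remark}

\section{Proofs}\label{sc:proofs}
We keep the assumption \eqref{eq:standing} in the first two subsections and remove it in the third.

\subsection{The quotient}
Fix a Whitney ball and drop its index, so that $Q=B_{r/8}(x_0)$ and $r=\delta(x_0)$. Let $z$ be the chosen nearest point, and write $d=d_z$, $G=G_z$ and $\cR=\cR(z,r)$. We use the scaled norms
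\[
\|\varphi\|_{Q,t}:=\|\varphi(x_0+r\,\cdot)\|_{H^t(B_{1/8})},
\]
and we write $GH$ for the Green potential of $H\one_{B_z^c}$.

\begin{lemma}[local estimate for the quotient]\label{lm:quotient}
There is a constant $\bar v$ such that
\[
\|u/\rho^s-\bar v\|_{Q,1+s}+\|u/\delta^s-\bar v\|_{Q,1}\lesssim\mathcal E:=\cR+r^{1-n/2}|F|_{H^{1-s}(4Q)} .
\]
\end{lemma}

\begin{proof}
Let $a$ be the mean of $F$ over $4Q$. By Lemma~\ref{lm:data} and \eqref{eq:Rdominates},
\begin{equation}\label{eq:a}
r|a|\lesssim r^{1-s}A\lesssim\cR,\qquad r\int_{\R^n}|F-a|\,w^{s-n-1}\dd y\lesssim\omega\lesssim\cR .
\end{equation}
Let $F_0(y):=(|x_0-c_z|/|y-c_z|)^{n+2s}$, and note that $|F_0(y)-1|\lesssim|y-x_0|$ outside $B_z$. Let $\chi$ be a standard cutoff with $\chi=1$ on $2Q$ and support in $4Q$. With $H:=F-aF_0$, formulas \eqref{eq:representation} and \eqref{eq:mu} give
\[
u=u_1+u_2+u_3,\qquad u_1=a\,GF_0,\quad u_2=G\big((1-\chi)H-\mu_z\big),\quad u_3=G(\chi H).
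\]

\fbox{Term $u_1$.} By \eqref{eq:IW} with $\xi=c_z$, we have $u_1/d^s=Ca|x-c_z|^{-n}$ with $C\eqsim1$. Its first and second derivatives are $O(|a|)=O(\cR/r)$.

\fbox{Term $u_2$.} Let $x\in Q$, $y\notin2Q\cup B_z$ and $j\in\{1,2\}$. Then $|x-y|\eqsim w(y)$. If $y\in\cO_z$, then $d(y)\lesssim w(y)$, and differentiating \eqref{eq:green} gives
\[
\Big|D_x^j\frac{G(x,y)}{d(x)^s}\Big|\lesssim d(y)^s\,w(y)^{-n-j}\le r^{1-j}d(y)^s\,w(y)^{-n-1}.
\]
If $y\notin\cO_z$, the left-hand side is $\lesssim|y-c_z|^{2s-n}\lesssim1$. In that region the source has $L^1$ norm $\lesssim|a|+\|F\|_{L^1}$. Therefore, by \eqref{eq:a} and \eqref{eq:Rdominates},
\[
r^{j-1}\big|D^j(u_2/d^s)\big|\lesssim\int_{\cO_z\setminus B_z}\big(|F-a|+|a|\,w+\mu_z\big)\,d^s\,w^{-n-1}\dd y+|a|+\|F\|_{L^1}\lesssim\frac\cR r
\quad\text{in }Q .
\]

\fbox{Term $u_3$.} By \eqref{eq:sweep},
\[
u_3=I*(\chi H)-\int_{B_z}P_z(\cdot,\xi)\,\big(I*(\chi H)\big)(\xi)\dd\xi .
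\]
The operator $I_{2s}$ maps compactly supported functions in $H^{1-s}$ into $H^{1+s}_{\rm loc}$. For the second term we use $|D_x^jP_z(x,\xi)|\lesssim r^{-j}P_z(x,\xi)$ in $Q$, and $|I*(\chi H)|\lesssim r^{2s-n}\|H\|_{L^1(4Q)}$ in $B_z$. Scaling and the fractional Poincar\'e inequality on $4Q$ then give
\[
\|u_3\|_{Q,1+s}\lesssim r^{2s}\big(r^{1-s-n/2}|F|_{H^{1-s}(4Q)}+r|a|\big).
\]
The function $(r/d)^s$ is bounded in the scaled $C^2$ norm on $Q$, so $\|u_3/d^s\|_{Q,1+s}\lesssim\mathcal E$.

Let $\bar v$ be the mean of $u/d^s$ over $Q$. The three estimates and the definition of $k$ show that
\begin{equation}\label{eq:u-over-d}
\|u/d^s-\bar v\|_{Q,1+s}\lesssim\mathcal E,\qquad0\le\bar v\lesssim k(z,r).
\end{equation}

It remains to replace $d$ by $\rho$ and by $\delta$. Write $\bar\theta:=\theta(z,Cr)$ with $C$ sufficiently large, and recall that $r\lesssim\bar\theta\lesssim1$. On $Q$ we have $\rho-d=\sum_i\chi_i(d_{z_i}-d)$. By Lemma~\ref{lm:geometry}(d), it follows that $|D^j(\rho-d)|\lesssim r^{1-j}\bar\theta$ for $j\le2$. If $\delta$ is differentiable at $x\in Q$ and $\zeta$ is the boundary point nearest to $x$, then
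\[
\delta(x)=d_\zeta(x)+O(r^2),\qquad\nabla\delta(x)=\bn_\zeta=\nabla d_\zeta(x)+O(r).
\]
Hence $|D^j(\delta-d)|\lesssim r^{1-j}\bar\theta$ a.e.\ in $Q$ for $j\le1$.

Thus $(d/\rho)^s-1$ is $O(\bar\theta)$ in the scaled $C^2$ norm, and $(d/\delta)^s-1$ is $O(\bar\theta)$ in the scaled Lipschitz norm. Multiplying $u/d^s$ by $(d/\rho)^s$ or $(d/\delta)^s$ adds at most $C(\mathcal E+\bar\theta\,k(z,r))$ to the bound \eqref{eq:u-over-d}, in the respective norms. This is $\lesssim\mathcal E$ by \eqref{eq:Rdominates}.
\end{proof}

\subsection{The flux}
By Lemma~\ref{lm:representation},
\begin{equation}\label{eq:split-p}
\bp=\nabla\Phi*F+\bq,\qquad\bq:=\nabla\Phi*(g-F).
\end{equation}
Since $g=F$ in $\Omega$, the field $\bq$ is harmonic there.

\begin{lemma}[pointwise estimate for the flux]\label{lm:flux}
Let $x\in\Omega$, let $r=\delta(x)$, and let $z\in\partial\Omega$ be nearest to $x$. Then
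\[
|D^2\bq(x)|\lesssim r^{-1-s}\cR(z,r).
\]
\end{lemma}

\begin{proof}
Take $c_z$ as the origin, so that $|x|=R+r$, and write $d=d_z$. Let $H(y):=D^3\Phi(x-y)$, which is harmonic for $y\ne x$. Define
\[
\widetilde H(y):=H(y)\quad(y\in B_z),\qquad
\widetilde H(y):=\int_{B_z}P_z(y,\xi)H(\xi)\dd\xi\quad(y\notin\overline{B_z}).
\]
Outside $B_z$ we have $g-F=-\mu_z$. Inside $B_z$, the function $g=-\nu$ is given by \eqref{eq:representation}. Therefore
\begin{equation}\label{eq:D2q}
D^2\bq(x)=\int_{\R^n}H\,(g-F)\dd y=-\int_{\cO_z}\widetilde H\,F\dd y-\int_{B_z^c}(H-\widetilde H)\,\mu_z\dd y .
\end{equation}

\fbox{The first integral.} We use the notation of Lemma~\ref{lm:images}. For $y\notin\overline{B_z}$,
\[
\frac{|y|^2}{t^2}|x-y_t|^2=|x-y|^2+\frac{(|x|^2-t^2)(|y|^2-t^2)}{t^2}\ge|x-y|^2,
\qquad|x-y_t|\ge r+R-t .
\]
Distinguishing the cases $t\ge R/2$ and $t<R/2$, we see that $|x-y_t|\gtrsim w(y)$ for $y\in\cO_z\setminus\overline{B_z}$. For $y\in B_z$ we have $|x-y|\eqsim w(y)$. Hence $|\widetilde H|\lesssim w^{-n-1}$ in $\cO_z$.

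By Lemma~\ref{lm:images} and the mean value property, the average of $\widetilde H$ over any sphere centered at the origin is $H(0)$ times a number in $[0,1]$. So $|\int_{\cO_z}\widetilde H|\lesssim1$. Let $a=a_r$ be a minimizer in the definition of $\omega(z,r)$. Using $w^{-n-1}\le r^{-s}w^{s-n-1}$ and \eqref{eq:Rdominates}, we get
\[
\Big|\int_{\cO_z}\widetilde H\,F\dd y\Big|\lesssim|a|+\int_{\cO_z}|F-a|\,w^{-n-1}\dd y\lesssim r^{-s}A+r^{-1-s}\omega\lesssim r^{-1-s}\cR .
\]

\fbox{The second integral.} Let $y\in\cO_z\setminus(\Omega\cup\overline{B_z})$. Then $|x-y|\eqsim w(y)$ and $d(y)\lesssim w(y)\lesssim1$. From $|y|^2-t^2=2R\,d(y)(1+\tau)$ we obtain
\[
|y-y_t|+\big|1-(t/|y|)^{n-2}\big|\lesssim d(y)(1+\tau).
\]
If $d(y)(1+\tau)$ is at most a small multiple of $w(y)$, we apply the mean value theorem. Otherwise we estimate the two terms separately. In both cases,
\[
\big|H(y)-(t/|y|)^{n-2}H(y_t)\big|\lesssim w(y)^{-n-1}\min\Big\{1,\frac{d(y)(1+\tau)}{w(y)}\Big\}.
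\]
The same expression bounds $|H(y)|$ when $\tau\ge R/(2d(y))$, because the minimum is then $\eqsim1$. Since $\dd\pi$ is a probability measure, Lemma~\ref{lm:images} yields
\[
|H(y)-\widetilde H(y)|\lesssim w(y)^{-n-1}\int_0^\infty\min\Big\{1,\frac{d(y)(1+\tau)}{w(y)}\Big\}\dd\pi(\tau)
\lesssim\frac{d(y)^s}{w(y)^{n+1+s}} .
\]
If $y\notin\cO_z$, then $|y_t|\le R/2$ and $|x-y|\ge1$, so $|H(y)|+|\widetilde H(y)|\lesssim1$. By \eqref{eq:Rdominates}, the second integral in \eqref{eq:D2q} is therefore bounded by a constant times
\[
r^{-s}\int_{\cO_z\setminus B_z}d^s\,\mu_z\,w^{-n-1}\dd y+\|F\|_{L^1}\lesssim r^{-1-s}\cR .\qedhere
\]
\end{proof}

\subsection{Proof of the regularity theorem}
\begin{proof}[Proof of Theorem~\ref{tm:regularity}]
Assume first \eqref{eq:standing}. After rescaling, Lemma~\ref{lm:quotient} gives
\[
\|\nabla(u/\delta^s)\|_{L^2(Q_i)}^2+\|\nabla v\|_{L^2(Q_i)}^2+r_i^{2s}|\nabla v|_{H^s(Q_i)}^2
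\lesssim r_i^{n-2}\cR(z_i,r_i)^2+|F|^2_{H^{1-s}(4Q_i)} .
\]
By \eqref{eq:Rsum} and bounded overlap, the sum over $i$ is $\lesssim\|F\|^2_{H^{1-s}(\R^n)}$. The $L^2$ norms of $u/\delta^s$ and $v$ are controlled by \eqref{eq:energy}.

Since $\cR$ is slowly varying, Lemma~\ref{lm:flux} and \eqref{eq:Rsum} give
\[
\int_\Omega\delta^{2s}|D^2\bq|^2\dd x\lesssim\sum_ir_i^{n-2}\cR(z_i,r_i)^2\lesssim\|F\|^2_{H^{1-s}(\R^n)} .
\]
Also $\|\bq\|_{H^1(\Omega_0)}\lesssim\|g-F\|_{L^1}\lesssim\|F\|_{L^1}$. By \eqref{eq:JK}, it follows that $\|\bq\|_{H^{2-s}(\Omega)}\lesssim\|F\|_{H^{1-s}(\R^n)}$. The term $\nabla\Phi*F$ in \eqref{eq:split-p} obeys the same bound, because $\nabla\Phi*$ is an operator of order $-1$ and $F$ is supported in $\cO$.

Now let $f\in H^{1-s}(\Omega)$ be arbitrary. Extend it to a function $F$ with compact support in $\cO$ and $\|F\|_{H^{1-s}(\R^n)}\lesssim\|f\|_{H^{1-s}(\Omega)}$. Since $0<1-s<1$, the positive and negative parts of $F$ obey the same bound. Their mollifications satisfy \eqref{eq:standing} and converge in $H^{1-s}(\R^n)$. By linearity, \eqref{eq:energy} and weak lower semicontinuity, we obtain \eqref{eq:main-v} and the case $\alpha=1$ of \eqref{eq:main}. The case $\alpha=0$ is \eqref{eq:energy}, and the intermediate cases follow by interpolation.
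\end{proof}

\subsection{Proof of the error estimates}
\begin{proof}[Proof of Theorem~\ref{tm:fem}]
Write $Q_i':=\frac12Q_i$. If $x\in\Omega$ and $|x-y|\le\delta(x)/64$, then $x$ and $y$ lie in a common ball $Q_i'$. We split the double integral defining the $H^s(\R^n)$ seminorm into these pairs, their reflections, and the remaining pairs. For any $\varphi$ vanishing outside $\Omega$, this gives
\[
\|\varphi\|_{\tHs}^2\lesssim\|\varphi/\delta^s\|_{L^2(\Omega)}^2+\sum_i|\varphi|^2_{H^s(Q_i')} .
\]
Since $\rho\eqsim r_i$ and $|\nabla\rho|\lesssim1$ on $Q_i$, it follows that
\begin{equation}\label{eq:localize}
\|\rho^se\|_{\tHs}^2\lesssim\|e\|_{L^2(\Omega)}^2+\sum_ir_i^{2s}|e|^2_{H^s(Q_i')}\qquad\forall e\in H^1(\Omega).
\end{equation}
We also have $r_i^s|e|_{H^s(Q_i')}\lesssim r_i\|\nabla e\|_{L^2(Q_i')}$. In particular, $W_h\subset\tHs$.

Let $f\in H^{1-s}(\Omega)$. Extend $v=u/\rho^s$ boundedly to $H^1(\R^n)$, let $v_h\in V_h$ be its Scott--Zhang interpolant \cite{SZ}, and put $e:=v-v_h$. Then
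\[
\|e\|_{L^2(\Omega)}+h\|\nabla e\|_{L^2(\Omega)}\lesssim h\|v\|_{H^1(\Omega)} .
\]
Fix $C_0$ large in terms of the mesh regularity. The balls with $r_i\le C_0h$ contribute at most $Ch^2\|\nabla e\|^2_{L^2(\Omega)}$ to \eqref{eq:localize}. If $r_i>C_0h$, the patches of all elements meeting $Q_i'$ are contained in $Q_i$. The local interpolation estimates then give
\[
|e|_{H^s(Q_i')}\lesssim h^{-s}\|e\|_{L^2(Q_i')}+h^{1-s}\|\nabla e\|_{L^2(Q_i')}\lesssim h\,|\nabla v|_{H^s(Q_i)} .
\]
By C\'ea's lemma and \eqref{eq:main-v},
\[
\|u-u_h\|_{\tHs}\lesssim\|\rho^se\|_{\tHs}\lesssim h\|f\|_{H^{1-s}(\Omega)} .
\]
The linear map $f\mapsto u-u_h$ is also uniformly bounded from $H^{-s}(\Omega)$ to $\tHs$. Interpolation gives the first estimate in \eqref{eq:fem}.

For the second, let $\varphi$ solve \eqref{eq:problem} with right-hand side $u-u_h$, and let $\varphi_h\in W_h$ be its Galerkin approximation. By Galerkin orthogonality and the first estimate with $\alpha=s$,
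\[
\|u-u_h\|^2_{L^2(\Omega)}=(u-u_h,\varphi-\varphi_h)_s\lesssim h^s\,\|u-u_h\|_{\tHs}\,\|u-u_h\|_{L^2(\Omega)} .\qedhere
\]
\end{proof}

\end{document}
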